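# Unsmeared Flavors in the Klebanov-Witten Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We remove the smearing from the backreacted D3-D7 backgrounds of Benini, Canoura, Cremonesi, Núñez and Ramallo. For every Sasaki-Einstein five-manifold, and for localized D7-branes on the zero set of any polynomial on its cone, we prove that the nonlinear Type IIB equations have a supersymmetric solution. It includes the warp factor and extends from an ultraviolet cutoff to the tip. For $N_f$ well-spread massless branes on the conifold, the Kähler metric differs in the mean from the smeared one by $O(\sqrt{\log N_f}/N_f)$, at any fixed distance from the Landau pole. The infrared geometry is always $AdS_5\times M_5$, but it is reached along a logarithmic flow of the brane positions. We determine this flow, which smearing erases.

## 1 Introduction

The AdS/CFT correspondence relates D3-branes at the tip of a Calabi-Yau cone to Type IIB strings on $AdS_5\times M_5$. The standard example is the conifold theory of Klebanov and Witten [1]. Quarks are introduced by noncompact D7-branes [2], whose probe embeddings in the conifold were studied in [3].

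Benini, Canoura, Cremonesi, Núñez and Ramallo [4] included the backreaction, for every Sasaki-Einstein $M_5$, by replacing the branes with a homogeneous distribution. Their method was later extended to cascades, massive quarks and plasmas [5], and the Landau pole of their solution was analyzed in [6]. All these backgrounds are smeared. What is lost by smearing was left open in [4].

Much less is known about localized branes. For parallel branes in flat space the transverse metric is explicit [7]. On the conifold, the closest work is that of Burrington, Liu, Pando Zayas and Vaman [8]. They reduced the problem to a Monge-Ampère equation and a Laplace equation, and computed the first terms of a series in $N_f$ for the Kähler potential of one embedding. Later work, such as [9], calls the localized problem hard and returns to smearing. To our knowledge, no localized conifold solution has been constructed beyond such expansions, and the smeared solution has not been shown to be a limit of localized ones.

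In this paper we establish both statements. We also compute the leading infrared effect of localization.

### 1.1 Outline of the Method

A continuous weak solution of the Monge-Ampère equation is supplied by [10]. We must show that it is a smooth metric off the branes, find its form at the tip, and construct the warp factor.

We compare it with the cone one scale at a time. This scheme is due to Caffarelli and Savin, and was applied to the complex equation by Cheng and Xu [11]. The use of automorphisms to absorb quadratic harmonic functions comes from Hein and Sun [12] and from Chiu and Székelyhidi [13]. Those arguments need a density that is uniformly close to a smooth one. Ours is $e^{-\phi}$, which diverges on every brane. We use instead the fact that $-e^{-\phi}$ is plurisubharmonic (psh). This keeps its relative variation small in $L^4$ at all scales.

### 1.2 Plan of the Paper

Part I states the theorem and works out its consequences on the conifold. Part II proves it for a general cone and adds quark masses. The appendix estimates how evenly $N_f$ branes can be distributed.

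## 2 Part I: Localized Flavors in the Klebanov-Witten Theory

### 2.1 Expectations from the Field Theory

The conifold $z_1z_2=z_3z_4$ is parametrized by two doublets:
$$(z_1,z_2,z_3,z_4)=(A_1B_1,\,A_2B_2,\,A_1B_2,\,A_2B_1),\qquad r^3=\sum|z_i|^2 .$$
The unit vectors $x=A^\dagger\vec\sigma A/|A|^2$ and $y=B^\dagger\vec\sigma B/|B|^2$ parametrize the base $S^2\times S^2$. Before smearing, the branes of [4] lie on the zero set of
$$f\propto\prod_{a=1}^{N_f}(\alpha_a\cdot A)(\beta_a\cdot B).\tag{2.1}$$
The branches sit at points $x=n_a$ and $y=m_a$, whose averages we call $\bar n$ and $\bar m$.

The quarks couple through $\tilde q^a(\alpha_a\cdot A)Q_a$ and $\tilde Q^a(\beta_a\cdot B)q_a$. For equal Yukawa couplings, a quark loop gives $A$ an anomalous dimension matrix proportional to $1-\bar n\cdot\vec\sigma$. Its traceless part is a moment map of the kind that governs marginal couplings [14]. We therefore expect the positions $n_a$ to run unless $\bar n=0$. This argument is only motivation and is not used in the proofs.

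### 2.2 The Setup and the BPS Equations

Let $X$ be the Ricci-flat Kähler cone over $M_5$, with tip $o$ and holomorphic volume form $\Omega$. We write
$$r=e^\rho,\qquad B_s=\{r<s\},\qquad K_0=r^2/2,\qquad \omega_0=dd^cK_0,\qquad dd^c=i\partial\bar\partial .$$
Massless D7-branes lie on $D=\{f=0\}$, where $f$ is holomorphic and homogeneous of degree $\Delta>0$ in $r$. They may intersect or coincide. For (2.1), $\Delta=3N_f/2$. Put
$$\psi=\Delta^{-1}\log|f|=\rho+v,$$
and normalize $f$ so that the function $v$ on $M_5$ has zero mean.

In Einstein frame, with $g_s=\alpha'=1$, take
$$ds^2=h^{-1/2}dx_{1,3}^2+h^{1/2}ds_6^2,\qquad F_5=(1+*)\,d^4x\wedge dh^{-1},\qquad C_0+ie^{-\phi}=\frac{\log f}{2\pi i}.$$
By [8, Section 2], this is a solution with at least four supercharges if $ds_6^2$ has a Kähler form $\omega=dd^cK$ and
$$\omega^3=U\,\omega_0^3,\qquad U=-6\psi=\frac{12\pi}{\Delta}e^{-\phi},\qquad -\nabla^2_\omega h=(2\pi)^4N_c\,\delta_o .\tag{2.2}$$

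Smearing sets $v=0$. Then (2.2) is solved by
$$K_{\rm sm}'(\rho)=e^{2\rho}(1-6\rho)^{1/3},\qquad h_{\rm sm}'=-\frac{Q}{(K_{\rm sm}')^{2}},\qquad Q=\frac{(2\pi)^4N_c}{{\rm Vol}(M_5)},$$
with $K_{\rm sm}(o)=0$. The squared radii of the base and the fiber are $K'_{\rm sm}$ and $K''_{\rm sm}/2$. This is the solution of [4] with $c_1=0$, whose Landau pole is at $\rho=0$.

### 2.3 The Solution

Place a cutoff at $\rho=-t_*$, where the smeared dilaton is $e^{\phi_*}=2\pi/(\Delta t_*)$. The parameter that controls localization is
$$\eta=\|v\|_{L^4(M_5)}/t_* .$$

Let $\mathcal Y$ be the space of Reeb-invariant functions on $M_5$ with $-\nabla^2Y=12Y$, and let $\Pi$ be the orthogonal projection onto it. The vector fields $\xi_Y=\nabla(r^2Y)$ are holomorphic and divergence-free, and they commute with dilations [12]. They generate a group $\mathcal G$ of automorphisms of $X$. A *shell* is a region between two positive values of $r$.

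**Theorem.** *Fix $M_5$ and $\sigma>0$. There are constants $\eta_0>0$ and $C$, independent of $f$ and its degree, such that the following holds whenever $t_*\ge\sigma$ and $\eta\le\eta_0$.*

**(a) Existence.** *Equations (2.2) have a solution on $\mathcal B=\{\rho<-t_*-\sigma\}$. The potential $K$ is continuous and psh. The warp factor is positive and locally bounded away from $o$. Off $D$, both are smooth and $\omega$ is a Kähler metric.*

**(b) Error of smearing.** *We have $|K-K_{\rm sm}|\le C\eta\,e^{-2t_*}t_*^{1/3}$. On a shell $\sigma<-\rho-t_*<L$, the mean of $|\omega-\omega_{\rm sm}|_{\omega_{\rm sm}}$ is at most $C(L)\,\eta$. If $\eta\to0$ at fixed $t_*$, then $h\to h_{\rm sm}$ uniformly on compact shells in $\mathcal B$, both being chosen to vanish on $\partial\mathcal B$.*

**(c) Infrared.** *There are $\lambda=e^{-\ell}<1$, $r_0>0$ and maps $g_k=\lambda^kr_0\gamma_k$, with $\gamma_k\in\mathcal G$, such that the sets $E_k=g_k(B_1)$ shrink to $o$. Put $t_k=-\sup_{E_k}\psi$ and $R_k=\lambda^kr_0(6t_k)^{1/6}$. Then $t_{k+1}=t_k+\ell+O(1/t_k)$ and*
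$$R_k^{-2}K\circ g_k=K_0+p_k+O(1/t_k),\qquad R_k^4\,h\circ g_k\to\frac{Q}{4r^4},\tag{2.3}$$
*with $p_k$ pluriharmonic. The first relation holds uniformly on $B_1$, and with all derivatives at any fixed distance from the branes. The second holds uniformly on shells.*

**(d) Running.** *With $v_k=\psi\circ\gamma_k|_{M_5}$,*
$$\gamma_k^{-1}\gamma_{k+1}=\exp\Big(-\frac{\ell}{8t_k}\,\xi_{\Pi v_k}+O(t_k^{-2})\Big).\tag{2.4}$$

We call the coordinates defined by $g_k$ *frame $k$*. By (2.3), the ten-dimensional Einstein metric tends to $AdS_5\times M_5$ in these frames. As in [4], a positive constant may be added to $h$.

### 2.4 Analysis of the Solution

#### 2.4.1 The Accuracy of Smearing

Section 3.4 shows that $\|v\|_4$ is bounded independently of $f$. The theorem therefore covers **every** configuration once $t_*$ exceeds a constant depending on $M_5$.

Spread-out branes do much better. For (2.1), Appendix A gives the following bounds.

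| Positions $n_a,\ m_a$ | Bound on $\eta$ |
|---|---|
| arbitrary | $C\,e^{\phi_*}N_f$ |
| independent and uniform | $C\,e^{\phi_*}\sqrt{N_f}$ |
| one at random in each of $N_f$ equal cells | $C\,e^{\phi_*}\sqrt{\log N_f}$ |

The last two hold with probability at least $1/2$. At fixed $t_*$, the last line reads $\eta=O(\sqrt{\log N_f}/N_f)$. Since $\sigma$ is arbitrary, the solution of [4] is a limit of localized solutions on every shell below its Landau pole, including the region where $e^\phi N_f\gg1$.

#### 2.4.2 The Running of the Branes

We first test (2.4) on $X=\mathbb C^3$ with $f\propto z_1^{N_f}$. The variable $s=|z_1|^2/r^2$ has density $2(1-s)$ on $S^5$, with variance $1/18$ and ${\rm Cov}(s,\log s)=2/9$. Since $v=\frac12\log s+{\rm const}$, we get $\Pi v=2(s-\frac13)$.

Summing (2.4) gives $\gamma\sim{\rm diag}(t^{-1/3},t^{1/6},t^{1/6})$. Hence $K\sim t|z_1|^2+|z_2|^2+|z_3|^2$, up to constant coefficients. This agrees with the exact flat-space metric [7, 8].

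On the conifold, $\mathcal Y$ is spanned by the components of $x$ and $y$. The projection of $\log(1-n\cdot x)$ is $-\frac32\,n\cdot x$, so
$$v=\frac1{3N_f}\sum_a\log\big[(1-n_a\cdot x)(1-m_a\cdot y)\big]+{\rm const},\qquad \Pi v=-\tfrac12(\bar n\cdot x+\bar m\cdot y).$$
The spheres have squared radius $1/6$, and $\xi_{n\cdot x}$ acts on $A$ as $3\,n\cdot\vec\sigma$. In frame $k$ the branes lie on $\gamma_k^{-1}D$. Their positions therefore obey
$$t\,\frac{dn_a}{dt}=-\frac38\big[\bar n-(\bar n\cdot n_a)\,n_a\big]+O(1/t),\tag{2.5}$$
and likewise for $m_a$. Here $d/dt$ is the difference quotient between consecutive frames. Three cases are worth recording.

**Generic positions.** Suppose no point carries $N_f/2$ or more branes. Then $\bar n\to0$.

To see this, consider $S=N_f^{-1}\sum_a\log|\alpha_a\gamma|$ on $SL(2,\mathbb C)/SU(2)$. It is convex with positive asymptotic slope along every geodesic ray, so it is proper. Its minima are the points with $\bar n=0$, that is, the conformal barycenter of [15]. Each step changes $S$ by $-3\ell|\bar n|^2/(16t_k)+O(t_k^{-2})$. Thus $S$ converges and $\sum|\bar n|^2/t_k<\infty$. Then $\bar n\to0$ along a subsequence, so $S$ tends to its minimum, and the claim follows.

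**The Kuperstein stack,** $f\propto(z_1-z_2)^{N_f}$. The construction respects the symmetries of $|f|$. The unbroken $SU(2)$ fixes no nonzero element of $\mathcal Y$, so $\gamma_k=1$.

**The Ouyang stack,** $f\propto z_1^{N_f}$. This is the configuration with $U(N_f)\times U(N_f)$ symmetry from which [4] starts. The torus symmetry and the exchange $z_3\leftrightarrow z_4$ confine $\gamma_k$ to the flow of $\xi_{\Pi v}$, which has weights $(3,-3,0,0)$ on the $z_i$. The errors in (2.4) are summable. On $E_k$, with $t=t_k$ and some constant $c>0$, we obtain
$$K=\frac{(6t)^{1/3}}2\Big[(ct)^{3/4}|z_1|^2+(ct)^{-3/4}|z_2|^2+|z_3|^2+|z_4|^2\Big]^{2/3}+O(R_k^2/t),\tag{2.6}$$
up to an additive constant. The smeared potential has the same form without the powers $t^{\pm3/4}$. In fixed holomorphic coordinates the two metrics therefore differ by unbounded factors in the infrared, however weak the coupling at the cutoff.

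### 2.5 The Dual Field Theory

We interpret $R_k$ as the energy scale, and the rate at which a coordinate shrinks with $R_k$ as an effective dimension. Then (2.4) gives the dimension matrix of $A$ the traceless part $-3\,\bar n\cdot\vec\sigma/(16t)$. The doublet splits by
$$\frac{3|\bar n|}{8t}=\frac{9}{32\pi}\,N_f\,e^{\phi}\,|\bar n| ,$$
where $e^\phi=4\pi/(3N_ft)$. The matrix structure and the sign agree with Section 2.1. The coefficient is a prediction for strong 't Hooft coupling.

## 3 Part II: The Construction for Any Sasaki-Einstein Space

### 3.1 Tools

Write $\mu(w)=\big((dd^cw)^3/\omega_0^3\big)^{1/3}$. Inequalities for $\mu$ are understood as inequalities of measures. We use four published facts.

**F1** [10, Theorem A and Section 1.2]. On a strongly pseudoconvex domain in a normal Stein space, the Monge-Ampère equation with an $L^p$ density, $p>1$, and continuous boundary values has a unique continuous psh solution. Bounded psh functions obey the comparison principle: if $\mu(w_1)\ge\mu(w_2)$ on a relatively compact open set and $w_1\le w_2$ on its boundary, then $w_1\le w_2$ inside.

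**F2** [16]. If $w_i$ are bounded psh functions with $\mu(w_i)\ge G_i$, then $dd^cw_1\wedge dd^cw_2\wedge dd^cw_3\ge G_1G_2G_3\,\omega_0^3$. Hence $\mu(w_1+w_2)\ge\mu(w_1)+\mu(w_2)$. Also, where $K$ is a smooth Kähler potential, $\mu(\tilde K)\ge\mu(K)$ implies that $\tilde K-K$ is subharmonic for $dd^cK$.

**F3** [12, Theorem 2.14]. A homogeneous harmonic function on $X$ of degree in $[0,2)$ is pluriharmonic. One of degree $2$ is a pluriharmonic function plus $r^2Y$, with $Y\in\mathcal Y$.

**F4** [17]. Wedge products of the currents $dd^cw_i$, for uniformly bounded psh $w_i$, have locally bounded mass. They do not charge divisors and are continuous under uniform convergence. Psh functions on $B_2$ with $\sup_{B_1}w=0$ and $\sup_{B_2}w\le1$ are bounded in $L^4(B_1)$. On $X$, this last statement is applied on a resolution.

The measure $\omega_0^3\propto\Omega\wedge\bar\Omega$ has finite mass near $o$, so the tip is a canonical singularity. Thus $\omega_0^3$ is bounded on a resolution and has an $L^p$ density, $p>1$, in the sense of F1 [17]. By Hölder's inequality, F1 also applies to $G^3\omega_0^3$ for $0\le G\in L^4$.

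Let $u[G]\le0$ solve $\mu(u)=G$ on a fixed ball, with zero boundary values. Then
$$\sup|u[G]|\le C\|G\|_4 .\tag{3.1}$$
Otherwise we could choose $\|G_j\|_4\le4^{-j}$ with $\sup|u[G_j]|\ge1$. The bounded function $u[\sum2^jG_j]$ would then lie below every $2^ju[G_j]$, which is impossible.

We obtain barriers as follows. Let $\hat K$ be $K_0$ or $K_{\rm sm}$, let $dd^cb\ge-A\,dd^c\hat K$, let $0<s\le1/A$, and let $E$ be open. By F2, the psh function
$$\tilde K=\hat K+sb+u\big[\,sA\,\mu(\hat K)\mathbf 1_E+|\mu(K)-\mu(\hat K)|\,\big]\tag{3.2}$$
satisfies $\mu(\tilde K)\ge\mu(K)$ on $E$.

The sets $\{o\}$ and $D$ can be ignored in the maximum principle for bounded functions. It suffices to add small multiples of the psh functions $\log r$ and $\log|f|$.

Finally, $D$ has zero capacity. The cutoffs $\zeta_n=\max(1+n^{-1}\log|f|,0)$ vanish near $D$, and for a test function $\chi\ge0$,
$$2\int\chi\,d\zeta_n\wedge d^c\zeta_n\wedge\omega^2\le\int\zeta_n^2\,dd^c\chi\wedge\omega^2\to0 .$$
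A bounded function that is $\omega$-harmonic off $D$ therefore has locally finite energy and is weakly harmonic across $D$.

### 3.2 Linearization

**Lemma 1.** *Let $\hat\omega=dd^c\hat K$ be a smooth Kähler metric on an open set. Let $K=\hat K+w$ be continuous and psh, with $\omega^3=F\hat\omega^3$, $|w|\le\delta$ and $\|F-1\|_2\le\delta\le1$. For every test function $\chi$,*
$$\int\chi\,\big({\rm tr}_{\hat\omega}\,dd^cw-F+1\big)\,\hat\omega^3=O(\delta^2).\tag{3.3}$$
*If $\omega$ is a smooth metric off a divisor, then also $\omega-\hat\omega=O(\delta)$ in $L^1_{\rm loc}$.*

*Proof.* Put $T=\omega^2+\omega\wedge\hat\omega+\hat\omega^2$, so that $dd^cw\wedge T=(F-1)\hat\omega^3$. Multiply by $\zeta^2w$, with $\zeta$ a cutoff, and integrate by parts. Cauchy-Schwarz and F4 give
$$\int\zeta^2dw\wedge d^cw\wedge T\le2\int\zeta^2|w||F-1|\,\hat\omega^3+4\int w^2d\zeta\wedge d^c\zeta\wedge T\le C\delta^2 .$$
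The left side of (3.3) equals
$$-\int\chi\,(dd^cw)^2\wedge(\omega+2\hat\omega)=\int dw\wedge d^cw\wedge dd^c\chi\wedge(\omega+2\hat\omega).$$
This is $O(\delta^2)$ because $\hat\omega\wedge(\omega+2\hat\omega)\le2T$.

For the second claim, let $x_i$ be the eigenvalues of $F^{-1/3}\omega$ relative to $\hat\omega$. Their product is one. Since $F-1=3(F^{1/3}-1)+O((F-1)^2)$, equation (3.3) becomes
$$\int\chi\,F^{1/3}\sum_i(x_i-1-\log x_i)\,\hat\omega^3=O(\delta^2).$$
Take $\chi\ge0$, use $x-1-\log x\ge c\min(|x-1|,|x-1|^2)$, and apply Cauchy-Schwarz. ∎

### 3.3 From One Scale to the Next

The next two lemmas hold on any Calabi-Yau cone. We will use them on $X$ and on $\mathbb C^3$.

**Lemma 2.** *There are $\lambda\le1/4$, $\delta_0>0$ and $C$ with the following property. Let $K$ be continuous and psh on $B_1$, with $(dd^cK)^3=F\omega_0^3$, $|K-K_0|\le\delta\le\delta_0$ and $\|F-1\|_4\le\epsilon$. Then there are $Y\in\mathcal Y$ and a pluriharmonic $p$ of degree at most two, both bounded by $C\delta$, such that*
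$$\big|\lambda^{-2}(K-p)\circ(\lambda e^{\xi_Y})-K_0\big|\le\delta/2+C\epsilon\quad\text{on }B_1 .$$

*Proof.* If $\epsilon/\delta$ is bounded below, we can take $p=Y=0$. It therefore suffices to obtain the bound $\delta_j/2$ along a subsequence of any sequence $K_j$ with $\delta_j\to0$ and $\epsilon_j/\delta_j\to0$. Put $w_j=(K_j-K_0)/\delta_j$.

By F2, the function $w_j+u[|F_j^{1/3}-1|]/\delta_j$ is $\omega_0$-subharmonic. The added term tends to zero uniformly by (3.1). A subsequence of $w_j$ therefore converges in $L^1$ to some $w$ with $|w|\le1$, and $w$ is harmonic by Lemma 1. The mean value inequality at $r=1/2$ and the maximum principle give $w_j\le w+o(1)$ on $B_{1/2}$.

For the lower bound, note that $dd^cw$ is bounded on $B_{3/4}$ by F3. Fix $\theta>0$. Let $b=w-\theta-\zeta(r)$, where $\zeta\ge0$ is smooth, vanishes for $r\le1/2$ and equals $3$ at $r=3/4$. The open set $E=\{w_j<w-\theta\}\cap B_{3/4}$ has measure $o(1)$.

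Form the barrier (3.2) with $s=\delta_j$. It lies below $K_j$ at $r=3/4$ and outside $E$, hence everywhere in $B_{3/4}$ by F1. Its last term is $o(\delta_j)$ by (3.1). Thus $w_j\ge w-\theta-o(1)$ on $B_{1/2}$, and $w_j\to w$ uniformly there.

By F3, $w=p_0+r^2Y_0+O(r^{2+\alpha})$, where $p_0$ is pluriharmonic, and $\alpha>0$ and the constants depend only on the cone. Also $K_0\circ e^{\xi_Y}=K_0+2r^2Y+O(|Y|^2r^2)$. Take $p=\delta_jp_0$ and $Y=-\delta_jY_0/2$. The error is at most $(C\lambda^\alpha+o(1))\delta_j$, and we fix $\lambda$ so that $C\lambda^\alpha\le1/4$. ∎

If $K$ is invariant under a given compact group of holomorphic isometries, the same proof gives invariant $p$ and $Y$.

**Lemma 3.** *Let $-U$ be psh on $B_2$, with $\inf_{B_1}U=1$ and $\inf_{B_2}U\ge1-\delta$. Let $K$ be continuous and psh on $B_1$, with $(dd^cK)^3=U\omega_0^3$ and $|K-K_0|\le\delta$. If $\delta$ is small, there are frames $g_k=\lambda^k\gamma_k$ with the following properties. Set*
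$$a_k=\inf_{g_kB_1}U,\qquad \epsilon_k=1-a_k^{-1}\inf_{g_kB_2}U,\qquad K_k=\lambda^{-2k}a_k^{-1/3}K\circ g_k-p_k,$$
*for suitable pluriharmonic $p_k$, and $\delta_k=\sup_{B_1}|K_k-K_0|$. Then*
$$\epsilon_k\le3\delta/a_k,\qquad \delta_{k+1}\le\delta_k/2+C\epsilon_k,\qquad \gamma_k^{-1}\gamma_{k+1}=1+O(\delta_k).\tag{3.4}$$

*Proof.* Dilations and the Reeb flow generate a holomorphic action of $\mathbb C$ that commutes with $\mathcal G$. By the three-lines theorem, $\inf_{g_kB_s}U$ is therefore concave in $\log s$.

Start with $g_0=1$ and suppose that (3.4) holds before step $k$. Then $\delta_j\le C\delta$ for $j\le k$. For small $\delta$, the map $\gamma_k$ thus changes $r$ by a factor between $\lambda^{k/2}$ and $\lambda^{-k/2}$. Put $L=\log_2(1/\lambda)$.

Since $B_{\lambda^{3k/2}}\subset g_kB_1\subset B_1$, concavity in frame $0$ gives $1\le a_k\le1+\frac32kL\delta$. Since $g_kB_s\subset B_2$ for $s=2\lambda^{-k/2}$, concavity in frame $k$ gives
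$$a_k\epsilon_k\le\frac{a_k-1+\delta}{1+kL/2}\le3\delta .$$

The density of $K_k$ is $F_k=U\circ g_k/a_k$. Applying F4 to $(1-F_k)/\epsilon_k$ gives $\|F_k-1\|_4\le C\epsilon_k$. Lemma 2 now defines $g_{k+1}$. Concavity also gives $a_{k+1}/a_k=1+O(\epsilon_k)$, so the change of normalization adds only $O(\epsilon_k)$ to $\delta_{k+1}$. ∎

### 3.4 The Six-Dimensional Metric

**The weak solution.** Applying F4 to $\psi-\max v$ bounds $\|v\|_4$ and $\max v$ independently of $f$. By the mean value inequality for $\psi$, we also have $\max v\to0$ as $\|v\|_4\to0$. For small $\eta_0$ it follows that $\max v\le t_*/2$, so $U>0$ below the cutoff.

Let $K$ be the solution of $(dd^cK)^3=U\omega_0^3$ given by F1, with $K=K_{\rm sm}$ at $\rho=-t_*$. Rescale $r$ by $e^{t_*}$ and the potentials by $e^{2t_*}(6t_*)^{-1/3}$. In these units
$$G=|\mu(K)-\mu(K_{\rm sm})|\le|v|/t_* .$$
By F1 and F2, $K_{\rm sm}+u[G]\le K$ and $K+u[G]\le K_{\rm sm}$; this is the stability argument of [18]. Hence $|K-K_{\rm sm}|\le C\eta$.

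**The tip.** In the original units take $r_0=e^{-t_*-T}$. After rescaling $B_{r_0}$ to unit size, Lemma 3 applies with $\delta=O(1/T)+O(e^{2T}\eta)$. This is as small as we wish if we first choose $T$ large and then $\eta_0$ small. Homogeneity of $f$ gives
$$F_k=1-\frac{\rho+v_k-\max v_k}{t_k},\qquad \epsilon_k=\frac{\log2}{t_k},\qquad t_{k+1}=t_k+\ell+O(\delta_k).\tag{3.5}$$
Then (3.4) gives $\delta_k\le2^{-k}\delta+C/t_k$. This is the uniform estimate for $K$ in (2.3).

**Smoothness.** Any point $P\ne o$ of $\overline{\mathcal B}$ lies in the shell $\lambda^2/2<r<2\lambda$ of some frame, or in an outer shell of fixed width. In the first case the rescaled $K$ is within $C\delta$ of $K_0$. In the second it is within $C\eta$ of $K_{\rm sm}$. The densities are equally close in $L^4$.

Choose holomorphic coordinates at $P$ in which $\Omega$ is constant. On a ball of radius $s_0$, the reference potential is quadratic up to $O(s_0^3)$. Subtract its pluriharmonic part, normalize its Hermitian part by a linear map, and rescale. The mean value inequality for $U$ converts the $L^4$ bound into the required bounds on $\inf U$. Lemma 3 then applies on $\mathbb C^3$, if we first take $s_0$ small and then $\delta$, or $\eta_0$, small.

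If $P\notin D$, then $U$ is smooth near $P$, so $\epsilon_k$ decays geometrically in this local iteration. By (3.4), so does $\delta_k$. The linear maps and the quadratic approximations therefore converge geometrically. Thus $K$ has a second-order Taylor expansion at $P$, with positive Hermitian part and remainder of order $2+\alpha'$ for some $\alpha'>0$. The constants are locally uniform in $P$, so $K\in C^{2,\alpha'}$ off $D$. Schauder theory makes $K$ smooth there, and Lemma 1 gives the metric estimate in (b).

At a fixed distance from the branes in frame $k$, the function $t_k(F_k-1)$ is pluriharmonic and bounded in $L^4$. It is therefore bounded with all derivatives, and the $C^{2,\alpha'}$ bounds are uniform in $k$. Schauder estimates for $K_k-K_0$ give the derivative statement in (c).

### 3.5 The Warp Factor

The Laplacian of $\omega$ is not uniformly elliptic at the branes. We replace the usual estimates by a compactness statement.

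**Lemma 4.** *On a shell, let $K_j\to\hat K$ uniformly and $\omega_j^3=F_j\hat\omega^3$, with $F_j\ge1/2$ and $F_j\to1$ in $L^4$. Suppose $\omega_j$ is a smooth metric off a divisor $D_j$. If the functions $h_j$ are uniformly bounded and $\omega_j$-harmonic off $D_j$, then a subsequence converges locally uniformly to an $\hat\omega$-harmonic function.*

*Proof.* The equation is ${\rm div}(\mathsf A_j\nabla h_j)=0$, where $\mathsf A_j=F_j\,\omega_j^{-1}$ as a matrix relative to $\hat\omega$. By Lemma 1, $\mathsf A_j^{-1}\to1$ in $L^1_{\rm loc}$. So $\mathsf A_j\to1$ in measure. Its trace is proportional to $\omega_j^2\wedge\hat\omega$, which converges weakly by F4. Positivity then gives $\mathsf A_j\to1$ in $L^1_{\rm loc}$. Hence $\mathsf A_j^{\pm1/2}\to1$ in $L^2_{\rm loc}$.

Testing the equation with $\zeta^2h_j$ bounds $\mathsf A_j^{1/2}\nabla h_j$ in $L^2_{\rm loc}$. Along a subsequence, $\nabla h_j$ and $\mathsf A_j\nabla h_j$ therefore have the same weak $L^1$ limit. It follows that $h_j$ converges in $L^1_{\rm loc}$ to a harmonic function $H$.

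Fix $\theta>0$, a compact set, and a slightly larger domain. In that domain $E=\{h_j>H+\theta\}\setminus D_j$ has measure $o(1)$. Take $b=-H-\theta-\zeta$, where $\zeta\ge0$ vanishes on the compact set and is large at the boundary. Form (3.2) with a fixed small $s$. The function
$$h_j+(\tilde K-K_j)/s=h_j+b+o(1)$$
is $\omega_j$-subharmonic on $E$ and at most $o(1)$ on $\partial E\setminus D_j$. Hence $h_j\le H+\theta+o(1)$ on the compact set. The same argument applies to $-h_j$. ∎

In the same setting, every smooth, strictly $\hat\omega$-subharmonic $b$ on a closed shell is a uniform limit of $\omega_j$-subharmonic functions. Indeed $\mu(\hat K+sb)\ge\mu(\hat K)$ for small $s$, so we may use $(\tilde K-K_j)/s$ with the term $\mathbf 1_E$ omitted from (3.2). Such a $b$ can therefore serve as a barrier, with error $o(1)$.

**A Harnack inequality.** By Perron's method, let $h^{(n)}$ be bounded and harmonic on $\mathcal B\setminus(\overline{E_n}\cup D)$, with boundary values $1$ on $\partial E_n$ and $0$ on $\partial\mathcal B$. Let $m_k^+$ and $m_k^-$ be its supremum and infimum on $\partial E_k\setminus D$. Both increase with $k$. We claim that, for every $\theta>0$ and $k_1(\theta)\le k<n$,
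$$m^-_{k+1}\le C_2\,m^-_k,\qquad m_k^+\le C_1(\theta)\,m_k^-+\theta\,m_{k+1}^+ .\tag{3.6}$$

The first inequality follows by comparison with a multiple of the barrier $r^{-5}-\lambda^5$ on the shell $\lambda<r<1/\lambda$ of frame $k$.

If the second failed, we would have a sequence with $k\to\infty$, normalized by $m_{k+1}^+=1$, with $m_k^-\to0$ and $m_k^+\ge\theta$. Lemma 4 would give a nonnegative harmonic limit that vanishes at an interior point without vanishing identically. This is impossible. Neither argument depends on $f$.

Choose $\theta=1/(2C_2)$ and $C_1\ge1$. The ratios $q_k=m_k^+/m_k^-$ satisfy $q_k\le C_1+q_{k+1}/2$ and $q_n=1$. Hence $q_k\le2C_1$.

The functions $h^{(n)}/m^-_{k_1}$ are thus locally uniformly bounded away from $o$. A subsequence converges to a positive harmonic function $h$ that vanishes on $\partial\mathcal B\setminus D$. From now on $m_k^\pm$ refer to $h$; they satisfy $q_k\le2C_1$ and the first inequality in (3.6). If $h$ were bounded, it would vanish by the maximum principle. Hence $m_k^-\to\infty$.

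**The flux.** For a cutoff $\chi$ equal to one near $o$, put
$$\Phi=\int dh\wedge d^c\chi\wedge\omega^2=-\int h\,dd^c\chi\wedge\omega^2 .$$
This is independent of $\chi$, because $h$ is weakly harmonic across $D$. The choice $\chi=\min(1,(h-m_{k_1}^+)_+)$ shows that $\Phi>0$. Normalize $h$ so that $\Phi$ equals the flux of $Q/(4r^4)$ on the cone. This gives the source in (2.2) and completes (a).

**The asymptotics.** By Lemma 4, subsequences of $h\circ g_k/m_k^-$ converge to nonnegative harmonic functions on $X\setminus\{o\}$. In such a function every angular mode is bounded by a multiple of the radial mode at both ends, so it vanishes. Therefore, on each shell,
$$h\circ g_k/m_k^-=1-\beta_k+\beta_kr^{-4}+o(1),\qquad 0\le\beta_k\le1 .$$
Put $x_k=4m_k^-R_k^4/Q$. Evaluating $\Phi$ in frame $k$ with F4 gives $\beta_k=1/x_k+o(1)$. Evaluating $h$ at $r=\lambda$ then gives
$$x_{k+1}=(\lambda^4+o(1))\,x_k+1-\lambda^4+o(1).$$
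Hence $x_k\to1$ and $\beta_k\to1$. This completes (c).

**The smeared limit.** Let $\eta\to0$ at fixed $t_*$. The bounds (3.6) are uniform in $f$. By Lemma 4 with $\hat K=K_{\rm sm}$, subsequences of $h/m^-_{k_1}$ converge to positive $\omega_{\rm sm}$-harmonic functions $H$. A radial barrier shows that $H$ vanishes on $\partial\mathcal B$.

Subtract from $H$ the largest multiple of $h_{\rm sm}$ that lies below it. The remainder is nonnegative, and its angular mean is a multiple of $h_{\rm sm}$. If that multiple were positive, the ordinary Harnack inequality on the level sets of $\rho$ near $o$, and then the maximum principle, would allow a further subtraction. So $H$ is a multiple of $h_{\rm sm}$. The flux converges by F4, which fixes the normalization and completes (b).

### 3.6 The Flow Equation

Let $w_k=K_k-K_0=O(1/t_k)$, and let $y(r)=\Pi w_k(r,\cdot)$. Since ${\rm tr}_{\omega_0}dd^c=\frac12\nabla^2$, Lemma 1 and (3.5) give
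$$\mathcal Ly\equiv y''+\frac5r\,y'-\frac{12}{r^2}\,y=-\frac{2\,\Pi v_k}{t_k}+O(t_k^{-2}),\tag{3.7}$$
when integrated against any fixed test function. The kernel of $\mathcal L$ is spanned by $r^2$ and $r^{-6}$, and $\mathcal L(r^2\log r)=8$. A particular solution without the error term is thus $-\Pi v_k\,r^2\log r/(4t_k)$.

Choose $\varpi\in C_c^\infty(1/2,1)$ with $\int\varpi\,r^7dr=1$ and $\int\varpi\,r^{-1}dr=0$, and put $I_k=\int\varpi\,y\,r^5dr$. The weight $\lambda^{-8}\varpi(r/\lambda)-\varpi(r)$ is orthogonal to the kernel of $\mathcal L$ for the measure $r^5dr$. It is therefore $\mathcal L$ applied to a compactly supported function. Testing (3.7) with that function gives
$$\int\varpi(r)\,\lambda^{-2}y(\lambda r)\,r^5dr=I_k+\frac{\ell}{4t_k}\Pi v_k+O(t_k^{-2}).$$

The change of frame is $\gamma_{k+1}=\gamma_ke^{\xi_{Y_k}}$, with $Y_k=O(1/t_k)$. Its action on $K_0$ adds $2Y_k+O(t_k^{-2})$ to this moment. Its action on $w_k$ adds $O(t_k^{-2})$, as one sees by moving the automorphism onto the smooth test function. The projection $\Pi$ annihilates pluriharmonic functions and multiples of $K_0$. Hence
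$$I_{k+1}=I_k+\frac{\ell}{4t_k}\Pi v_k+2Y_k+O(t_k^{-2}).$$

Now replace $\gamma_k$ by $\gamma_k\exp(-\xi_{I_k}/2)$. This changes the frame, $t_k$ and $\Pi v_k$ by $O(1/t_k)$, so (c) is unaffected. Up to $O(t_k^{-2})$, the new increment is generated by
$$Y_k+\tfrac12(I_k-I_{k+1})=-\frac{\ell}{8t_k}\Pi v_k+O(t_k^{-2}).$$
This is (2.4), and the theorem is proved. ∎

### 3.7 Massive Flavors

Homogeneity of $f$ is not needed for existence. Let $f\ne0$ be any polynomial on $X$ whose terms have degree at most $\Delta$, with $|f|<1$ on $B_1$. Assume that $\Delta\sup_{B_1}e^\phi$ is small.

By the three-lines convexity, $\sup\log|f|$ grows by at most $\Delta\log2$ from $B_1$ to $B_2$. So $U=e^{-\phi}/\inf_{B_1}e^{-\phi}$ satisfies the hypothesis of Lemma 3. Solve for $K$ with boundary value $K_0$. Then F4 and the comparison argument of Section 3.4 make $K-K_0$ small.

Since $g_{k+1}B_2\subset g_kB_1$, we have $\epsilon_{k+1}\le1-a_k/a_{k+1}$. This tends to zero if $a_k$ is bounded. If $a_k$ is unbounded, then $\epsilon_k\to0$ by (3.4). In both cases $\delta_k\to0$. The smoothness argument and the construction of $h$ use nothing more.

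We obtain a solution on $B_{1/2}$, smooth off $D\cup\{o\}$, that tends to $AdS_5\times M_5$ in the frames $g_k$. If all quarks are massive, meaning $f(o)\neq0$, then $\epsilon_k$ decays geometrically and $\gamma_k$ converges.

## 4 Summary and Discussion

We have constructed backreacted D3-D7 backgrounds with localized flavor branes on every Calabi-Yau cone. On the conifold, the solution of [4] is their limit for many evenly spread branes, with a metric error controlled by $e^{\phi_*}\sqrt{\log N_f}$. The leading infrared effect lost in smearing is the flow (2.4). It drives generic branes to a balanced position and produces the powers $t^{\pm3/4}$ in (2.6) for coincident ones.

These are statements about two-derivative supergravity. String corrections matter at the brane cores and, as for the smeared solution, when $t\gtrsim N_c/N_f$ [6]. The solutions are defined by a boundary value problem and are not in closed form. We have not obtained a rate of convergence for the warp factor.

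### 4.1 Future Directions

For strongly clustered branes, the construction stops at a finite distance from the Landau pole, and its continuation remains open. It would also be useful to include three-form flux, and to derive the coefficient $9/(32\pi)$ in the gauge theory.

## Appendix A: Distributing the Branes

Let $G_n(x)$ be $\log(1-n\cdot x)$ minus its mean over $S^2$, and take $N_f\ge2$. With normalized measures, the configuration (2.1) has
$$\eta\le\frac{e^{\phi_*}}{4\pi}\Big(\Big\|\sum_aG_{n_a}\Big\|_4+\Big\|\sum_aG_{m_a}\Big\|_4\Big).$$
The triangle inequality gives the first line of the table in Section 2.4.1.

For independent random variables $Z_a$ of zero mean,
$$\mathbb E\Big(\sum_aZ_a\Big)^4\le3\Big(\sum_a(\mathbb EZ_a^4)^{1/2}\Big)^2 .\tag{A.1}$$
Take $Z_a=G_{n_a}(x)$ with $n_a$ uniform. Integrating over $x$ and applying Markov's inequality gives the second line.

For the third line, divide $S^2$ into $N_f$ cells of equal area and diameter at most $C/\sqrt{N_f}$ [19]. Choose $n_a$ uniformly in cell $a$. Then $\sum_a\mathbb EG_{n_a}(x)=0$, so we may use $Z_a=G_{n_a}(x)-\mathbb EG_{n_a}(x)$. A cell at distance $d$ from $x$ has
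$$(\mathbb EZ_a^4)^{1/2}\le C\min\big(1,\,1/(N_fd^2)\big).$$
For distant cells this follows from $|\nabla G|\le C/d$. For nearby cells it follows from integrability of the fourth power of the logarithm, after rescaling by $\sqrt{N_f}$. At most $C(1+N_fd^2)$ cells lie within distance $d$ of $x$. The sum on the right of (A.1) is therefore $O(\log N_f)$, which gives the stated bound.
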